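# The First-Order Theory of Structural Subtyping with Recursive (Rational) Types Is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** First-order formulas over a subtype order express satisfiability and entailment of constraints, as well as subsumption of constrained type schemes. Kuncak and Rinard decided the first-order theory of structural subtyping for finite types in 2003, but their procedure does not extend to recursive types. We prove that the theory of recursive types is decidable, for every finite order of primitive types and all variances of constructors. The result also covers polymorphic types and regular side conditions, such as finiteness or mixed induction and coinduction. The proof replaces arbitrary infinite witnesses by higher-order rational terms, which turn out to form an elementary substructure. With infinitely many primitive types the theory can be undecidable, even when the theory of finite types is decidable.

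**Keywords:** Structural Subtyping, Recursive Types, Higher-Order Rational Terms

## 1 Introduction

A type system with subtyping reduces its questions to constraints between types. Typability asks whether constraints have a solution, and simplification asks whether some constraints entail others. Matching a program against a signature asks whether every solution of one set of constraints extends to a solution of another. All of these are first-order sentences about the subtype order. In this paper we show how to decide every such sentence for structural subtyping of recursive types.

Subtyping is *structural* when comparable types must have the same shape and may differ only in their primitive types. Su et al. [19] proved the first-order theory of non-structural subtyping undecidable and left the structural case open. Kuncak and Rinard [11] settled it for finite types. For recursive types, they embedded the monadic second-order theory of the binary tree and decided the fragment in which variables range over constant shapes. To our knowledge, the full problem has been open since.

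Our treatment of binders comes from the logical framework CoLF of Chen and Pfenning [2]. There, recursion constants may be applied only to variables. Under this *prepattern restriction* an infinite term has finitely many subterms up to renaming, so an equation between two given terms can be decided. We use the idea to construct terms. A formula inspects only finitely many subterms of an arbitrary infinite shape, up to renaming. We read those subterms as a system of prepattern definitions, whose unfolding is a rational shape that the formula cannot tell from the original. Rabin's theorem then supplies the primitive types.

The procedure is not elementary. By the embedding just mentioned, no procedure can be. We do not determine the exact complexity.

The paper contributes the following:

- A decision procedure for the first-order theory of structural subtyping of recursive polymorphic types, and a proof that rational types form an elementary substructure of all types (Section 3.7).
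- The solution of the original problem, with applications to constrained type schemes and to mixed inductive and coinductive types (Section 4.1).
- A proof that the finiteness of the set of primitive types cannot be dropped (Section 4.2).

## 2 Constraints on Recursive Types

Three examples show what the proof must handle. They use primitive types $\mathsf{int}\le\mathsf{real}$, products, and function types.

**Streams.** Let $p$ be primitive, and consider $x=p\times y\wedge x\le y$. No finite type satisfies this formula. Its infinite solutions are the streams $x=x_0\times(x_1\times\cdots)$ with $x_0=p$ and $x_i\le x_{i+1}$ for all $i$. A single constraint thus links infinitely many leaves in a chain. The procedure for finite types treats leaves as independent coordinates of a product, using the Feferman–Vaught theorem [5]. That independence is lost here.

**Trees.** Write $\circ$ for a place that holds a primitive type. A type of shape $s=\circ\times(s\times s)$ codes a set of binary words, and subtyping is inclusion. The equation $x=p\times(y\times z)$ says that $y$ and $z$ are the two left quotients of $x$. Constructors therefore act on the first letter of a position. If positions are read backwards, constructors become the successors of a tree, and monadic second-order logic applies. The remaining difficulty is that quantifiers also range over shapes, and a shape chosen later may share subterms and cycles with earlier ones.

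**Polymorphic Types.** Write $\mathsf{all}\,b.\,\tau$ for a polymorphic type and $(a\;b)$ for the exchange of two names. The equation $x=\mathsf{all}\,b.\,(a\to(a\;b)x)$ has exactly one solution whose only free name is $a$. It is the unfolding of

$$r(a)=\mathsf{all}\,b.\,(a\to r(b)).$$

Trees of this kind cannot be written with the ordinary binder $\mu$ [7]. Witnesses therefore need recursion constants with arguments. We will see that names suffice as arguments, whatever the formula.

## 3 The First-Order Theory

### 3.1 Higher-Order Rational Types

Fix a finite nonempty poset $(B,\le_B)$ of primitive types, a finite set $\Sigma$ of constructors, and a countably infinite set of names. Each argument of a constructor has a *variance*: $+1$ (covariant), $-1$ (contravariant), or $0$ (invariant). The binder $\mathsf{all}$ has one covariant argument. Let $d\ge1$ bound all arities. Positions are words over $\Delta=\{1,\dots,d\}$.

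A *type* is a finite or infinite ranked tree built from constructors, $\mathsf{all}$, primitive types, names, and de Bruijn indices. Every index must refer to a binder above it. The set $\mathrm{fn}(\tau)$ of names occurring in $\tau$ must be finite. We write $\mathsf{all}\,a.\,\tau$ for the result of binding $a$ in $\tau$.

A *renaming* is a permutation of the names, and an *orbit* is a class of types modulo renaming. We will often use the following fact.

**(R)** A renaming fixes $\tau$ if and only if it fixes every name in $\mathrm{fn}(\tau)$.

The *steps* of $\tau=f(\tau_1,\dots,\tau_n)$ are $1,\dots,n$, and $\tau/i=\tau_i$. If the root of $\tau$ is $\mathsf{all}$, its steps are the names $a\notin\mathrm{fn}(\tau)$, and $\tau/a$ is the type with $\tau=\mathsf{all}\,a.\,(\tau/a)$. The types $\tau/e$ are the *children* of $\tau$. A *subterm* is a type reached by zero or more steps. The orbit of a child depends only on the orbit $u$ of $\tau$ and the direction $i\in\Delta$ of the step. We denote it by $u.i$.

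Two trees *agree to depth $n$* if they have the same labels at all positions of length less than $n$. Renaming preserves agreement. Moreover:

**(S)** Types $\sigma,\tau$ with the same root label and the same free names have the same steps. They agree to depth $n+1$ if and only if $\sigma/e$ and $\tau/e$ agree to depth $n$ for every step $e$.

A type is *rational* if its subterms lie in finitely many orbits. Such a type is presented by finitely many definitions, one per orbit. Each defines a recursion constant $r(\bar a)$ as a leaf, or as a constructor or binder applied to calls $r'(\bar b)$ whose arguments are names. Conversely, every such system has a unique solution, and the solution is rational. Equality of types presented in this way is decidable [9; 2, Section 3.5]. Free names are computable, so equality of orbits is decidable too. Without names and binders, rational types are the usual recursive types [1].

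The *shape* of a type replaces every primitive type by $\circ$. All the notions above apply to shapes. The *skeleton* further replaces every name and index by $\bullet$. A *slot* of a shape is a position labelled $\circ$. Its *polarity* is the product of the variances on the path to it. Slots and polarities depend only on the orbit.

A type is thus a shape together with a labelling of its slots by $B$. It is rational exactly when its shape is rational and, for each $p\in B$, the positions labelled $p$ form a regular language. Indeed, the orbit of the subterm at a position is determined by the orbit of its shape and the left quotients of these languages.

**Definition 1 (Structural Subtyping).** We have $\sigma\le\tau$ if $\sigma$ and $\tau$ have the same shape and, at every slot $\pi$:

- $\sigma(\pi)\le_B\tau(\pi)$ if the polarity of $\pi$ is $+1$ or $0$;
- $\tau(\pi)\le_B\sigma(\pi)$ if the polarity of $\pi$ is $-1$ or $0$.

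### 3.2 Syntax

Terms and formulas are given by

$$
\begin{aligned}
t&::=x\mid p\mid a\mid f(t_1,\dots,t_n)\mid \mathsf{all}\,a.\,t\mid(a\;b)\,t\\
\varphi&::=t=t'\mid t\le t'\mid L(t)\mid\neg\varphi\mid\varphi\wedge\varphi'\mid\exists x{:}A.\,\varphi
\end{aligned}
$$

The *sort* $A$ of a variable is a finite set of names. The variable ranges over types whose free names lie in $A$. The symbol $L$ stands for any monadic second-order (MSO) sentence about trees, and $L(t)$ says that the skeleton of $t$ satisfies it.

Let $\mathfrak T$ be the structure of all types and $\mathfrak R$ its substructure of rational types. By introducing variables for subterms, we can bring every formula into a prenex form, equivalent in both structures, whose atoms are *flat*:

$$x=y,\quad x\le y,\quad L(x),\quad x=p,\quad x=a,\quad x=f(\bar y),\quad x=\mathsf{all}\,a.\,y,\quad x=(a\;b)y.$$

### 3.3 Monadic Second-Order Logic

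We consider relational structures, possibly empty, over finite signatures. Trees carry child relations, label predicates, and a root predicate. We write $\mathcal A\equiv_m\mathcal A'$ if two structures satisfy the same MSO sentences of quantifier rank at most $m$. There are finitely many $\equiv_m$-classes, and one can compute a finite list of sentences that includes a definition of each.

We use three known results.

**(M1) Rabin's theorems [17].** The MSO theory of $\Delta^*$ with the successors $\pi\mapsto\pi i$ is decidable. A satisfiable formula with free set variables has a solution in regular sets, and such a solution can be computed. In particular, a nonempty MSO-definable set of trees over a finite alphabet contains a computable regular tree.

**(M2) Consequences of the MSO game (see [13]).**

1. Disjoint unions preserve $\equiv_m$. So does restriction to a union of unary predicates.
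2. Two structures with only unary predicates are $\equiv_m$ if, for each combination of predicates, their numbers of elements are equal or both at least $2^m$.
3. If $\mathcal A\equiv_{m+j}\mathcal A'$, every expansion of $\mathcal A$ by $j$ sets is $\equiv_m$ to an expansion of $\mathcal A'$.
4. Replacing any family of disjoint subtrees of a tree by $\equiv_m$-equivalent trees preserves its $\equiv_m$-class.

For the third result, take an index structure $\mathcal I$ and, for each of its elements, a structure with a distinguished point. The *graft* is the disjoint union of the pointed structures, with the relations of $\mathcal I$ added on the points.

**(M3) Composition [18; see also 13].** From $m$ and the signature one can compute $m^*$ with the following property. Expand $\mathcal I$ by unary predicates recording the $\equiv_m$-class of each pointed structure. Then the $\equiv_{m^*}$-class of this expansion determines the $\equiv_m$-class of the graft.

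We apply (M3) when each pointed structure is determined by the unary predicates that already hold at its index. In that case, $\equiv_{m^*}$-equivalent index structures have $\equiv_m$-equivalent grafts.

### 3.4 Colours

The *$c$-colour* of a shape is the $\equiv_c$-class of its skeleton. For a $c$-colour $\gamma$ and a finite set $A$ of names, the *class* $D(\gamma,A)$ consists of the shapes of colour $\gamma$ whose set of free names is exactly $A$.

**Lemma 1 (Colour Classes).** *It is decidable whether a class is finite. The members of a finite class are rational and can be listed. An infinite class has infinitely many rational members, and these can be enumerated.*

*Proof.* Let $D$ be a class, $s\in D$, and $n\ge0$. Consider the members of $D$ that agree with $s$ to depth $n$ and have only the index $0$ at deeper positions. This set is nonempty, since resetting indices of $s$ to $0$ changes neither its skeleton nor its free names. It is an MSO-definable set of trees over a finite alphabet, so it contains a regular tree by (M1). A regular tree is rational: the raw subtree at a position determines the subterm there up to renaming.

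Hence any finitely many distinct members of $D$ can be approximated by equally many distinct rational members. This proves both claims about rationality. Membership of a rational shape in $D$ is decidable by (M1), which gives the enumeration.

To decide finiteness, let $D_0$ consist of the members of $D$ whose indices are all $0$. By compactness, $D_0$ is infinite exactly when it has an accumulation point. This means that there is a tree $t$ such that, on every finite set of positions, some member of $D_0$ other than $t$ agrees with $t$. Finiteness of a subset of $\Delta^*$ is MSO-definable, so (M1) decides this condition. If $D_0$ is finite, we list it by applying (M1) repeatedly, each time excluding the trees already found.

The members of $D$ arise from those of $D_0$ by changing indices. So $D$ is finite exactly when $D_0$ is finite and each of its members has only finitely many index leaves with two or more binders above them. This is decidable by (M1). In that case we list $D$ by changing those indices in all possible ways. ∎

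Let $K(c,r)$ be the set of all subterms of members of finite classes $D(\gamma,A)$, where $\gamma$ is a $c$-colour and $|A|\le r$. It is closed under steps and renaming. By Lemma 1 it has finitely many orbits, which can be computed.

### 3.5 Windows

A *window* is a set $U$ of shapes that is a finite union of orbits. We write $|U|$ for the number of orbits. The window $U^+$ consists of the members of $U$ and their children, so $|U^+|\le(d+1)|U|$. The window $\mathrm{Sub}_k(\bar s)$ consists of the renamings of the shapes reached from $\bar s$ in at most $k$ steps.

**Definition 2 (Embedding).** A *$c$-embedding of $U$* is an injective map $h$ from $U^+$ to shapes such that:

1. $h$ commutes with renaming and preserves free names and $c$-colours;
2. for $s\in U$, the shapes $s$ and $h(s)$ have the same root label, and $h(s)/e=h(s/e)$ for every step $e$.

An embedding restricts to every smaller window, and its inverse is an embedding of $h(U)$. If $\mathrm{Sub}_k(\bar s)\subseteq U$, then $h$ maps this window onto $\mathrm{Sub}_k(h\bar s)$. The induced map on the orbits of $U^+$ is injective, and $h(u.i)=h(u).i$ for orbits $u$ in $U$.

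The next lemma is the main construction. It copies additional shapes by unfolding prepattern definitions, and it does so without creating new equalities.

**Lemma 2 (Extension).** *Let $h$ be a $c$-embedding of $U$. Let $V\subseteq Z$ be windows with $V^+\cap Z=V$. Suppose that:*

*(a) every shape reached from $V$ in at most $|Z|+1$ steps lies in $U$;*

*(b) every shape in $Z^+\setminus Z$ has at most $r$ free names and lies in an infinite class.*

*In each infinite class with at most $r$ names, fix a finite set of more than $|Z^+|^2\,r!$ candidates outside $h(U)$. Then some $c$-embedding $g$ of $Z$ agrees with $h$ on $V^+$ and maps every shape in $Z^+\setminus(Z\cup V^+)$ to a renaming of a candidate.*

Candidates always exist, because a window has only finitely many members with a given set of free names.

*Proof.* Partition $Z^+$ into three windows. The shapes in $V^+$ are *old*, those in $Z\setminus V$ are *new*, and the others are *open*.

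*Construction.* On old shapes let $g=h$. From each open orbit pick a representative $t$, and let $g(t)$ be a candidate in the class of $t$. Put $g(\rho t)=\rho\,g(t)$ for all renamings $\rho$. This is well defined by (R). We decide below which candidates to use.

On new shapes, define $g$ by

$$
g(s)=\begin{cases}
s&\text{if $s$ is a leaf,}\\
f(g(s/1),\dots,g(s/n))&\text{if $s$ has root $f$,}\\
\mathsf{all}\,a.\,g(s/a)&\text{if $s$ has root $\mathsf{all}$ and $a\notin\mathrm{fn}(s)$.}
\end{cases}
$$

This is a finite system of contractive prepattern definitions over the values already fixed. It has one recursion constant for each new orbit, whose parameters are the free names of a representative. Its unique solution commutes with renaming and satisfies $\mathrm{fn}(g(s))\subseteq\mathrm{fn}(s)$.

The reverse inclusion follows by induction on the depth of an occurrence of a name in $s$, since $g$ preserves the free names of old and open shapes. For new $s$, the skeleton of $g(s)$ arises from that of $s$ by replacing the first old or open subterm on each branch with one of the same colour. So $g$ preserves colours by (M2.4). Condition 2 of Definition 2 holds on $V$ because it holds for $h$, and on new shapes by construction. Only injectivity remains.

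*Choice of candidates.* We first arrange that

$$g(s)\ne g(t)\quad\text{whenever $t$ is open, $s\in Z^+$, and $s\ne t$.}\tag{1}$$

We may assume that $t$ is a chosen representative and that $\mathrm{fn}(s)=\mathrm{fn}(t)$. This leaves at most $|Z^+|^2\,r!$ pairs. If $s$ is in the orbit of $t$, then (1) holds by (R).

For any other pair, fix the candidates of all open orbits except that of $t$. We claim that at most one choice of $g(t)$ violates (1). If $s$ is old or open, $g(s)$ does not depend on this choice, and the claim is clear. If $s$ is new, then by (S) two choices of $g(t)$ that agree to depth $n$ give values of $g(s)$ that agree to depth $n+1$. Two choices that both satisfy $g(s)=g(t)$ therefore agree to every depth.

Now choose the candidates independently and uniformly at random. Each pair violates (1) with probability less than $1/(|Z^+|^2\,r!)$. So some choice satisfies (1) for all pairs, and we fix it.

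*New shapes against old shapes.* Suppose that $g(s)=h(t)$ with $s$ new and $t$ old. Let $R$ be the smallest window that contains $s$ and contains the children of each of its new members.

Each orbit of $R$ contains a shape $x=s/e_1/\cdots/e_j$ with $j\le|Z|$, where every step is taken from a new shape. By (a), the same steps taken from $t$ stay in $U$, and

$$g(x)=h(t)/e_1/\cdots/e_j=h(t/e_1/\cdots/e_j).$$

Hence $g(R)\subseteq h(U)$. Since candidates lie outside $h(U)$, no member of $R$ is open.

For $x\in R$, put $\hat x=h^{-1}(g(x))\in U$. If $x$ is old, then $\hat x=x$. If $x$ is new, then $x$ and $\hat x$ have the same root label and free names. Moreover $h(\hat x/e)=g(x)/e=g(x/e)$, so $\hat x/e=\widehat{x/e}$. By (S) and induction on $n$, every $x\in R$ agrees with $\hat x$ to every depth $n$. Thus $s=\hat s=t$, which is impossible because no shape is both new and old.

*Injectivity.* Suppose $g(s)=g(t)$ with $s\ne t$, and choose such a pair whose first difference is at the least depth. By (1), the previous paragraph, and the injectivity of $h$, both shapes are new. They have the same root label and free names. By (S), some step $e$ gives distinct shapes $s/e$ and $t/e$ that differ at a smaller depth. These have the same image under $g$, a contradiction. ∎

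### 3.6 Slot Forests

We now add the primitive types. Let $\bar\tau=\tau_1,\dots,\tau_n$ have shapes $\bar s$, and let $U$ be a window containing $\bar s$.

**Definition 3 (Slot Forest).** The elements of $\mathcal F(U,\bar\tau)$ are the pairs $(u,\pi)$, where $u$ is an orbit in $U$ and $\pi$ is a slot of $u$. The structure has the following relations:

- for each orbit $u$, a predicate for the elements *over* $u$, namely the pairs $(u,\pi)$;
- for each polarity, a predicate for the pairs $(u,\pi)$ such that $\pi$ has that polarity in $u$;
- for each $j\le n$ and $p\in B$, a *label predicate* for the pairs $(u,\pi)$ with $s_j\in u$ and $\tau_j(\pi)=p$;
- for each $i\in\Delta$, a binary relation linking $(u,i\pi)$ to its *parent* $(u.i,\pi)$, whenever $u.i$ is in $U$.

Each element has at most one parent, and the parent has a shorter position. So the structure is a forest, even when the shapes in $U$ contain cycles.

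**Definition 4 (Equivalence).** A *level* is a triple $\ell=(k,m,c)$ with $m\ge2$. For tuples $\bar\tau,\bar\tau'$ with shapes $\bar s,\bar s'$, we write $\bar\tau\approx_\ell\bar\tau'$ if there is a $c$-embedding $h$ of $U=\mathrm{Sub}_k(\bar s)$ such that $h\bar s=\bar s'$ and

$$\mathcal F(U,\bar\tau)\equiv_m\mathcal F(h(U),\bar\tau').$$

Here the predicates for $u$ and $h(u)$ are identified. The relation $\approx_\ell$ is reflexive and symmetric.

**Lemma 3 (Atoms).** *If $\bar\tau\approx_{(k,m,c)}\bar\tau'$, the two tuples satisfy the same flat atoms, provided the sentences $L$ have rank at most $c$.*

*Proof.* An atom $L(x)$ depends only on a colour. Every other atom is a condition on shapes together with a condition on labels.

The conditions on shapes concern root labels, free names, and equations of the forms $s=t$, $s/e=t$, and $s=(a\;b)t$. Embeddings preserve and reflect all of these.

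When the condition on shapes holds, the condition on labels is a sentence of rank at most $2$ about the forest. For $x=p$ it inspects one element. For $x=y$, $x\le y$, and $x=(a\;b)y$, it compares two labels at each element over one orbit, taking polarity into account for $\le$. For $x=f(\bar y)$ and $x=\mathsf{all}\,a.\,y$, it compares the label of each element over the orbit of $x$ with a label of its parent. ∎

**Lemma 4 (Back and Forth).** *Given sorts $A_1,\dots,A_n,A$ and a level $\ell$, one can compute a level $\ell^*$ with the following property. If $\bar\tau\approx_{\ell^*}\bar\tau'$ are tuples of sorts $A_1,\dots,A_n$, then for every $\sigma$ of sort $A$ there is $\sigma'$ of sort $A$ with $(\bar\tau,\sigma)\approx_\ell(\bar\tau',\sigma')$.*

*Proof.* Let $\ell=(k,m,c)$. We compute the following numbers in order.

1. Let $M_0=(n+1)(d+1)^k$, and let $r$ be $k+1$ plus the largest size of the given sorts.
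2. Let $m^*\ge2$ be given by (M3) for rank $m+|B|$ and the signature of forests with $M_0$ orbits and $n$ types.
3. Choose $c^*\ge c$ so that the $c^*$-colour of a shape determines its number of slots of each polarity, counted up to $2^{m^*}$. This is possible because polarity is MSO-definable in the skeleton.
4. Let $M=M_0+|K(c^*,r)|$ and $k^*=2M+1$.

Put $\ell^*=(k^*,m^*,c^*)$. Let $h$ be an embedding of $U=\mathrm{Sub}_{k^*}(\bar s)$ witnessing $\bar\tau\approx_{\ell^*}\bar\tau'$, and let $s$ be the shape of $\sigma$.

*The shape of $\sigma'$.* Put

$$W=\mathrm{Sub}_k(\bar s,s),\qquad Z=W\cup K(c^*,r).$$

Then $|W|\le M_0$ and $|Z|\le M$. Let $V$ be the window of shapes reached from renamings of $\bar s$ by steps that stay in $Z$. Then $V^+\cap Z=V$ and $V\subseteq\mathrm{Sub}_M(\bar s)$, so hypothesis (a) of Lemma 2 holds.

Since $K(c^*,r)$ is closed under steps, every shape in $Z^+\setminus Z$ is a child of a member of $W$. It has at most $r$ free names, because a step adds at most one. It lies outside $K(c^*,r)$, so its class is infinite. This is hypothesis (b).

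Lemma 2 gives a $c^*$-embedding $g$ of $Z$ that agrees with $h$ on $V^+$. Put $s'=g(s)$ and $W'=g(W)=\mathrm{Sub}_k(\bar s',s')$.

*The forests.* We claim that

$$\mathcal F(W,\bar\tau)\equiv_{m+|B|}\mathcal F(W',\bar\tau').\tag{2}$$

Let $\mathcal I$ be the substructure of $\mathcal F(W,\bar\tau)$ consisting of all elements over $W\cap V$ and the parentless elements over $W\setminus V$. Since $V^+\cap Z=V$, the parent of an element over $W\cap V$ is again over $W\cap V$. So $\mathcal I$ is the disjoint union of $\mathcal F(W\cap V,\bar\tau)$ and a set of isolated elements.

From any other element, following parents leads to a first element of $\mathcal I$. Thus the whole forest is a graft over $\mathcal I$. Apart from its point, the tree grafted at $(u,\pi)$ has one element $(w_1,i_1\cdots i_j\pi)$ for each path

$$w_1\xrightarrow{i_1}w_2\xrightarrow{i_2}\cdots\xrightarrow{i_{j-1}}w_j\xrightarrow{i_j}u$$

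with $w_1,\dots,w_j$ in $W\setminus V$. Here $w\xrightarrow{i}w'$ means $w.i=w'$. The polarity of this element is determined by the path and the polarity of $(u,\pi)$. No label predicate holds of it, since $\bar s$ lies in $V$. The grafted tree therefore depends only on the unary predicates of its index.

Define $\mathcal I'$ in the same way from $W'$ and $g(W\cap V)$. The embedding $g$ preserves and reflects these paths and preserves their variances. So the same rule assigns the grafted trees on both sides. By (M3), it suffices to prove $\mathcal I\equiv_{m^*}\mathcal I'$.

Since $g=h$ on $V$, the parts over $W\cap V$ and its image are corresponding restrictions of $\mathcal F(U,\bar\tau)$ and $\mathcal F(h(U),\bar\tau')$. They are $\equiv_{m^*}$ by (M2.1).

Now count the isolated elements over an orbit $u$ in $W\setminus V$. If $u$ is the orbit of $\circ$, there is exactly one on each side, of polarity $+1$. Otherwise they correspond to the slots of those children $u.i$ that lie outside $W$, with polarities multiplied by the variance of argument $i$. The embedding $g$ preserves the $c^*$-colours of these children. So for each polarity, the numbers on the two sides are equal or both at least $2^{m^*}$. Now (M2.2) and (M2.1) give $\mathcal I\equiv_{m^*}\mathcal I'$, which proves (2).

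*The labels of $\sigma'$.* The labels of $\sigma$ partition the elements over the orbit of $s$ into $|B|$ sets. By (2) and (M2.3), there are $|B|$ sets in the other forest such that the expansions are $\equiv_m$. These sets partition the elements over the orbit of $s'$, since a sentence of rank $1$ says so. They define a type $\sigma'$ of shape $s'$. It has the same free names as $\sigma$, and the restriction of $g$ witnesses $(\bar\tau,\sigma)\approx_\ell(\bar\tau',\sigma')$. ∎

### 3.7 Metatheorems

**Lemma 5 (Rational Witnesses).** *Given a tuple $\bar\tau$ of rational types, a sort $A$, and a level $\ell$, one can compute a finite set $S$ of rational types of sort $A$ with the following property. For every type $\sigma$ of sort $A$, some $\sigma'\in S$ satisfies $(\bar\tau,\sigma)\approx_\ell(\bar\tau,\sigma')$.*

*Proof.* We follow the proof of Lemma 4 with $\bar\tau'=\bar\tau$ and with $h$ the identity.

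*Finitely many shapes suffice.* The numbers $M$, $r$, $c^*$ and the window $U$ do not depend on $\sigma$, and $|Z^+|\le(d+1)M$. Up to renaming there are finitely many classes with at most $r$ names. By Lemma 1 we can therefore compute in advance enough rational candidates for Lemma 2.

Every subterm of the resulting shape $s'=g(s)$ lies in $g(Z)$, or is a renaming of a subterm of a candidate or of some $s_j$. So $s'$ is rational, and we have a computable bound $N$, independent of $\sigma$, on the number of orbits of its subterms. Each of these has at most $|A|+N$ free names. Hence $s'$ is presented by one of finitely many systems of definitions, and we list them all.

*Finitely many labellings suffice.* Fix a shape $s'$ from the list, and let $W'=\mathrm{Sub}_k(\bar s,s')$. Code a set $X$ of elements of the forest over $W'$ by the sets

$$X_u=\{\pi^{\mathrm{rev}}:(u,\pi)\in X\}\subseteq\Delta^*,$$

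one for each orbit $u$ in $W'$. All shapes in $W'$ and all types in $\bar\tau$ are rational. So the universe and the unary predicates of $\mathcal F(W',\bar\tau)$ are coded by computable regular languages. The parent relation links $\pi^{\mathrm{rev}}i$ in component $u$ to $\pi^{\mathrm{rev}}$ in component $u.i$, which is a successor step in $\Delta^*$.

Consequently, each MSO sentence about $\mathcal F(W',(\bar\tau,\sigma'))$ translates into an MSO formula over $\Delta^*$ whose $|B|$ free set variables code the labelling of $\sigma'$. Using (M1), we determine which $\equiv_m$-classes are realized by some labelling of $s'$, and we compute a regular labelling for each. Regular languages are closed under reversal, so these labellings define rational types. Let $S$ collect them over all listed shapes.

Given $\sigma$, Lemma 4 yields a type $\sigma''$ with a listed shape and with $(\bar\tau,\sigma)\approx_\ell(\bar\tau,\sigma'')$. Some $\sigma'\in S$ has the same shape as $\sigma''$ and gives an $\equiv_m$-equivalent forest. The same embedding then witnesses $(\bar\tau,\sigma)\approx_\ell(\bar\tau,\sigma')$. ∎

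**Theorem 1 (Decidability and Rational Models).** *For every formula $\varphi(\bar x)$ and all rational types $\bar\tau$ of the appropriate sorts,*

$$\mathfrak T\models\varphi(\bar\tau)\iff\mathfrak R\models\varphi(\bar\tau).$$

*Whether this holds is decidable, uniformly in $B$, $\Sigma$, $\varphi$, and $\bar\tau$.*

*Proof.* Take $\varphi$ in prenex form with flat atoms, and read $\forall$ as $\neg\exists\neg$.

We first compute a level $\ell_\varphi$ such that $\approx_{\ell_\varphi}$-equivalent tuples agree on $\varphi$ in $\mathfrak T$. Lemma 3 gives such a level for the quantifier-free matrix. Negation keeps the level. For $\exists y{:}A.\,\psi$, take $(\ell_\psi)^*$ from Lemma 4 and use the symmetry of equivalence.

We now prove the theorem by induction on the quantifier prefix. Atoms mean the same in both structures and are decidable on rational types. Equality is decidable by Section 3.1. Subtyping reduces to equality of shapes and emptiness of regular languages. The atoms $L(x)$ are decidable by (M1). Boolean connectives are immediate.

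Let $\varphi=\exists y{:}A.\,\psi$, and compute $S$ from $\bar\tau$, $A$, and $\ell_\psi$ by Lemma 5. Then

$$\mathfrak T\models\varphi(\bar\tau)\iff\mathfrak T\models\psi(\bar\tau,\sigma')\text{ for some }\sigma'\in S.$$

By the induction hypothesis, the right side is decidable and implies $\mathfrak R\models\varphi(\bar\tau)$. Conversely, a witness in $\mathfrak R$ is a witness in $\mathfrak T$, again by the induction hypothesis. ∎

## 4 Encoding Problems about Recursive Types

### 4.1 Encoding the Classical Theory

The theory studied in [19, 11] has equality, subtyping, primitive types, and constructors. It has no names or binders.

**Theorem 2 (Structural Subtyping of Recursive Types).** *For every finite poset of primitive types and every finite set of constructors with variances, the first-order theory of structural subtyping of recursive types is decidable. Regular trees and arbitrary finite or infinite trees have the same theory. Both statements remain true with a predicate for finite types.*

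*Proof.* Give every variable the sort $\emptyset$. Relativize each quantifier to the MSO condition that the skeleton contains no binder. Finiteness of the skeleton is also an MSO condition. Now apply Theorem 1. ∎

**Constrained Type Schemes.** Consider a scheme with variables $\bar x$, constraints $C$, and body $t$. It is at least as general as a scheme with variables $\bar y$, constraints $C'$, and body $t'$ when

$$\forall\bar y.\,\bigl(C'\Rightarrow\exists\bar x.\,(C\wedge t\le t')\bigr).$$

Theorem 1 decides this relation, even if the primitive types do not form a lattice and the constraints contain negation or polymorphic types. When the relation fails, a rational counterexample $\bar y$ can be computed.

**Mixed Induction and Coinduction.** Give the constructors distinct priorities, and declare each inductive or coinductive. Following the trace condition of [2], call a binder-free type *valid* if, on every infinite branch, the constructor of highest priority that occurs infinitely often is coinductive. This is an MSO condition on the skeleton. By relativization, structural subtyping of valid types has a decidable first-order theory, and the valid rational types have the same theory.

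### 4.2 Encoding Arithmetic with Infinitely Many Primitive Types

For finite types, Kuncak and Rinard allow any structure of primitive types whose own theory is decidable. This generality is impossible for recursive types.

**Theorem 3 (Undecidability over an Infinite Base).** *Let the primitive types be $(\mathbb N,\le)$, with one covariant binary constructor $\times$ and no names or binders. The first-order theory of structural subtyping is undecidable, both for regular trees and for arbitrary trees.*

*Proof.* The following definitions work in both structures. The numbers are the types that are not products. Their order defines $0$ and the successor function. The constant stream $n^\omega$ is the unique $z$ with $z=n\times z$. The *streams* are the types above $0^\omega$, and they are ordered entrywise.

Call a stream a *spike* if it differs from $0^\omega$ and the streams below it are totally ordered. The spikes are exactly the streams with one nonzero entry. The minimal spikes are $e_0=1\times0^\omega$ and $e_{i+1}=0\times e_i$, and we use them as positions.

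The $i$-th entry $x_i$ of a stream $x$ is at most $n$ exactly when every spike $z$ with $e_i\le z\le x$ satisfies $z\le n^\omega$. So $x_i=n$ is a definable relation between $x$, $e_i$, and $n$.

Let $F$ be a function on numbers that is definable with parameters. Then $F^n(j)=l$ holds exactly when there are streams $x,y$ with $x_0=n$ and $y_0=j$ such that, for all $i$:

- if $x_i>0$, then $x_{i+1}=x_i-1$ and $y_{i+1}=F(y_i)$;
- if $x_i=0$, then $y_i=l$.

The witnesses can be chosen eventually constant, and hence regular. Iterating the successor defines addition, and iterating addition defines multiplication. Both structures therefore interpret $(\mathbb N,+,\cdot)$. ∎

## 5 Related Work

*Structural Subtyping.* The closest work is that of Kuncak and Rinard [11]. Decidability for finite types, the connection between recursive types and monadic second-order logic, and the case of constant shapes are all theirs. Theorem 2 removes the restriction on shapes, and for a finite base it contains their theorem on finite types. Earlier results for recursive types with unknown shapes concern fragments. Tiuryn and Wand [20] and Niehren, Priesnitz, and Su [16] studied satisfiability over posets. Henglein and Rehof [8] proved entailment over lattices PSPACE-complete.

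*Non-Structural Subtyping.* With a least and a greatest type, the first-order theory is undecidable [19]. Niehren and Priesnitz [15] related the entailment fragment to universality of cap set expressions. Sato gave a universality test in 2026, which Kazana [10] reports and extends. Those results concern a different order and involve no alternation of quantifiers.

*Theories of Trees.* Maher [12] showed that rational and infinite trees have the same decidable theory of equality. Djelloul et al. [4] added a finiteness predicate, and Comon and Delor [3] treated finite trees with regular membership constraints. Our choice of candidates is a form of the independence of disequations used in this line of work, where finite and infinite classes are also treated separately. Deciding a theory by bounding the witnesses of a back-and-forth argument is the method of Ferrante and Rackoff [6].

*Rational Terms with Binders.* Huet [9] decided equality of regular Böhm trees. Chen and Pfenning [2] gave them the prepattern presentation that Lemma 2 uses for binders. Milius and Wißmann [14] describe rational λ-trees by finitely many orbits of subtrees, and Grabmayer and Rochel [7] determine which of them can be written with $\mu$. Some restriction on the arguments of recursion constants is necessary, since Xiao and Sun [21] proved that equality of the trees of higher-order recursion schemes is undecidable.

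## 6 Conclusion

Structural subtyping of recursive types over a finite base has a decidable first-order theory, also in the presence of polymorphism and regular conditions on skeletons. The proof separates the shape of a type from its primitive types. The part of a shape that a formula can inspect is a finite system of prepattern definitions. Over that system the slots form a forest, to which Rabin's theorem applies.

The result also shows that the prepattern restriction loses nothing in this logic. If a formula with rational parameters has any infinite type as a witness, it has a witness defined by recursion constants applied only to names.

## References

1. Amadio, R.M., Cardelli, L.: Subtyping recursive types. ACM TOPLAS 15(4), 575–631 (1993)
2. Chen, Z., Pfenning, F.: A logical framework with higher-order rational (circular) terms. In: FoSSaCS 2023. arXiv:2210.06663
3. Comon, H., Delor, C.: Equational formulae with membership constraints. Information and Computation 112(2) (1994)
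4. Djelloul, K., Dao, T., Frühwirth, T.: Theory of finite or infinite trees revisited. Theory and Practice of Logic Programming 8(4), 431–489 (2008)
5. Feferman, S., Vaught, R.L.: The first order properties of products of algebraic systems. Fundamenta Mathematicae 47 (1959)
6. Ferrante, J., Rackoff, C.: The Computational Complexity of Logical Theories. Lecture Notes in Mathematics 718. Springer (1979)
7. Grabmayer, C., Rochel, J.: Expressibility in the lambda calculus with μ. In: RTA 2013
8. Henglein, F., Rehof, J.: Constraint automata and the complexity of recursive subtype entailment. In: ICALP 1998
9. Huet, G.: Regular Böhm trees. Mathematical Structures in Computer Science 8(6), 671–680 (1998)
10. Kazana, T.: Universality of unrestricted cap set expressions. arXiv:2612.07102 (2026)
11. Kuncak, V., Rinard, M.: On the theory of structural subtyping. Tech. Rep. MIT-LCS-TR-879 (2003), arXiv:cs/0408015. Short version in LICS 2003
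12. Maher, M.J.: Complete axiomatizations of the algebras of finite, rational and infinite trees. In: LICS 1988
13. Makowsky, J.A.: Algorithmic uses of the Feferman–Vaught theorem. Annals of Pure and Applied Logic 126 (2004)
14. Milius, S., Wißmann, T.: Finitary corecursion for the infinitary lambda calculus. In: CALCO 2015
15. Niehren, J., Priesnitz, T.: Non-structural subtype entailment in automata theory. In: TACS 2001, pp. 360–384
16. Niehren, J., Priesnitz, T., Su, Z.: Complexity of subtype satisfiability over posets. In: ESOP 2005
17. Rabin, M.O.: Decidability of second-order theories and automata on infinite trees. Transactions of the AMS 141 (1969); Automata on Infinite Objects and Church's Problem. AMS (1972)
18. Shelah, S.: The monadic theory of order. Annals of Mathematics 102(3) (1975)
19. Su, Z., Aiken, A., Niehren, J., Priesnitz, T., Treinen, R.: The first-order theory of subtyping constraints. In: POPL 2002
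20. Tiuryn, J., Wand, M.: Type reconstruction with recursive types and atomic subtyping. In: TAPSOFT 1993
21. Xiao, M., Sun, Y.: Tree equivalence of higher-order recursion schemes is undecidable. arXiv:2610.39678 (2026)
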